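\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vb}{\mathrm{vb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}

\title{3.37 Standard Deviations Suffice for Every Zonotope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schechtman asked whether any vectors in a zonotope $K\subseteq\R^d$ have a signed sum in $O(\sqrt d)\,K$. Heck, Reis and Rothvoss proved this up to a factor of $\log\log\log d$, and Reis removed that factor, leaving an unspecified constant. We prove that $\vb(K,K)\le 3.37\sqrt d$ for every zonotope in every dimension. Thus Spencer's theorem extends to zonotopes with a constant smaller than his original one for the cube. For $n$ vectors with $d/n\to\infty$ we obtain $(1+o(1))\sqrt{2n\ln(d/n)}$, and the leading constant is optimal. Both colorings can be computed in deterministic polynomial time. The main tool is a sharp inequality for weighted Euclidean norms associated with a zonotope. We also prove the bound $\vb(K,Q)\le6\pi\sqrt d$, which is of optimal order, for any two normalized zonotopes.
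\end{abstract}

\section{Introduction}

A basic task in \emph{discrepancy theory} is to assign signs to given vectors so that their sum is short. For symmetric convex bodies $K,Q\subseteq\R^d$, write
\[
\vb_n(K,Q):=\max_{v_1,\dots,v_n\in K}\ \min_{x\in\{-1,1\}^n}\Big\|\sum_{j=1}^nx_jv_j\Big\|_Q ,
\]
and call $\vb(K,Q):=\sup_n\vb_n(K,Q)$ the \emph{vector balancing constant}. Spencer's theorem~\cite{Spe} says that $\vb_d(B_\infty^d,B_\infty^d)\le6\sqrt d$. Bansal~\cite{Ban} gave the first efficient algorithm attaining $O(\sqrt d)$, and there are now several deterministic algorithms based on potential functions~\cite{LRR,BLV,PV}. The constant has been studied as well. Spencer's argument gives about $5.32$, and values near $3.7$ were reported by Belshaw~\cite{Bel} and by Pesenti and Vladu~\cite{PV}.

Two extensions of Spencer's theorem are relevant here.

\paragraph{The Koml\'os problem.} Guo, Fang and Lu~\cite{GFL} recently proved the Koml\'os conjecture in the form $\vb(B_2^d,B_\infty^d)\le3\sqrt{2\pi}$. Their argument applies to any symmetric convex body carrying a probability density that changes little under translations.

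\paragraph{Balancing in zonotopes.} A \emph{zonotope} is a Minkowski sum of segments $K=\sum_{i=1}^m[-A_i,A_i]\subseteq\R^d$. Schechtman asked whether $\vb(K,K)=O(\sqrt d)$ regardless of $m$. Heck, Reis and Rothvoss~\cite{HRR} proved the bound $O(\sqrt d\log\log\log d)$, with a randomized algorithm. Reis~\cite{Reis} answered the question by showing $\vb_n(K,K)=O(\sqrt{n\log(2d/n)})$ for $n\le d$. His proof uses Gordon's escape theorem, Carl's inequality, the inverse Santal\'o inequality and randomized partial coloring, and it does not specify the constant. A second proof follows from the theorem of Reis and Rothvoss~\cite{RR} that a zonotope can be approximated by one with $O(d)$ segments. That reduction to the cube also loses an unspecified constant factor, and the construction in~\cite{RR} takes exponential time.

\subsection{Our contributions}

We show that fewer than six standard deviations suffice for all zonotopes. Zonotopes are assumed to be full-dimensional, and algorithms receive the generators $A_i$ as input.

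\begin{theorem}\label{thm:main}
Every zonotope $K\subseteq\R^d$ satisfies $\vb(K,K)\le3.37\sqrt d$. Moreover, given $v_1,\dots,v_n\in K$ and $x^0\in[-1,1]^n$, one can compute in deterministic polynomial time signs $x\in\{-1,1\}^n$ with
\[
\Big\|\sum_{j=1}^n(x_j-x^0_j)v_j\Big\|_K\le3.37\sqrt d .
\]
\end{theorem}

Even for the cube with $n=d$, this constant is smaller than those quoted above. We do not claim that it is optimal. When there are few vectors, however, the method does reach the optimal constant.

\begin{theorem}\label{thm:few}
Let $\ell:=\ln(d/n)\ge4$. Every zonotope $K\subseteq\R^d$ satisfies
\[
\vb_n(K,K)\le\Big(1+O\Big(\frac{\ln\ell}{\ell}\Big)\Big)\sqrt{2n\ell},
\]
and the signs can be computed in deterministic polynomial time. If $\ell\to\infty$ and $\ell=o(n)$, then $\vb_n(B_\infty^d,B_\infty^d)\ge(1-o(1))\sqrt{2n\ell}$.
\end{theorem}

Together, the two theorems give a short proof of the result of~\cite{Reis} and make it deterministic. We work in the following relaxation of the Lewis position.

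\begin{definition}
A zonotope is \emph{isotropic} if it is given as $K=\sum_{i=1}^mc_i[-u_i,u_i]$, where $c_i>0$, $\|u_i\|_2\le1$ and $\sum_ic_iu_iu_i^\top=I_d$. Its \emph{mass} is $D:=\sum_ic_i\ge d$. For $h\in\R^m_{>0}$ and $v\in\R^d$, set
\[
q_h(v):=\min\Big\{\sum_{i=1}^mc_ih_iw_i^2\ :\ w\in\R^m,\ \sum_{i=1}^mc_iw_iu_i=v\Big\}.
\]
\end{definition}

The quadratic form $q_h$ describes the curvature of a barrier function for $K$. Our main technical result limits how large it can be on combinations of vectors from $K$.

\begin{theorem}\label{thm:ineq}
Let $K$ be an isotropic zonotope and let $v_1,\dots,v_n\in K$. Suppose that $h\in\R^m_{>0}$ and $g\in\R^n_{\ge0}$ satisfy
\begin{equation}\label{eq:dom}
q_h\Big(\sum_{j=1}^n\xi_jv_j\Big)\ge\sum_{j=1}^ng_j\xi_j^2\qquad\text{for all }\xi\in\R^n.
\end{equation}
Then for every $\eps>0$,
\[
\Big(\sum_{j=1}^ng_j^{1/\eps}\Big)^{\eps}\le\Big(\sum_{i=1}^mc_ih_i^{1/(1+\eps)}\Big)^{1+\eps}.
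\]
\end{theorem}

Equality holds when $K$ is the cube, the $v_j$ are the columns of a Hadamard matrix, $h_i=1$ and $g_j=d$. So nothing is lost here in passing from the cube to a zonotope.

To prove Theorem~\ref{thm:main} we add a barrier for $K$ to a concave function that measures how fractional a coloring is. Theorem~\ref{thm:ineq} shows that the sum is minimized at a full coloring. Trading the curvature of a barrier against progress towards a vertex is an idea from the algorithms for the cube~\cite{LRR,BLV,PV}. The new ingredients are Theorem~\ref{thm:ineq} and a pair of functions matched to its exponents.

Finally we consider two different zonotopes. In~\cite{HRR}, a zonotope is called \emph{normalized} if it equals $\sqrt{d/m}\,A^\top B_\infty^m$, where $A^\top A=I_d$ and the rows of $A$ have length at most $2\sqrt{d/m}$. It is shown there that $\vb(K,Q)=O(\sqrt{d\log d})$ for normalized $K,Q$. We remove the logarithm, though without an algorithm.

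\begin{theorem}\label{thm:two}
Every isotropic zonotope $Q\subseteq\R^d$ satisfies $\vb(B_2^d,Q)\le3\pi$. Consequently $\vb(K,Q)\le6\pi\sqrt d$ for all normalized zonotopes $K,Q\subseteq\R^d$.
\end{theorem}

\section{Preliminaries}

We write $\ln_+t:=\max\{\ln t,0\}$, and $h\wedge\tau$ for the vector with entries $\min\{h_i,\tau\}$.

\paragraph{Zonotopes.} Theorems~\ref{thm:main} and~\ref{thm:few} are unaffected by invertible linear maps. By the next lemma, which is proved in Appendix~\ref{app:norm}, we may therefore assume that $K$ is isotropic.

\begin{lemma}\label{lem:norm}
Let $\eta_0:=10^{-4}$. Every zonotope in $\R^d$ with $m$ generators has an invertible linear image that is isotropic, with $D\le(1+5\eta_0)d$ and $c_i\ge\eta_0/m$ for all $i$. The weights $c_i$ can be computed in deterministic polynomial time.
\end{lemma}

\paragraph{Linear algebra.} Solving the least squares problem that defines $q_h$ gives
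\[
q_h(v)=v^\top M_hv,\qquad M_h:=\Big(\sum_{i=1}^m\frac{c_i}{h_i}u_iu_i^\top\Big)^{-1},
\]
with minimizer $w_i=\langle u_i,M_hv\rangle/h_i$. The matrix $M_h$ is nondecreasing in $h$. A point of $K$ has a representation with $|w_i|\le1$, and every point $v$ has the representation $w_i=\langle u_i,v\rangle$. Hence
\begin{align}
q_h(v)&\le\sum_ic_ih_i&&\text{for }v\in K,\label{eq:flat}\\
q_h(v)&\le\sum_ic_ih_i\langle u_i,v\rangle^2&&\text{for }v\in\R^d.\label{eq:lift}
\end{align}

\paragraph{Discrepancy theory.} The following result is used only for Theorem~\ref{thm:two}.

\begin{theorem}[Guo, Fang, Lu~\cite{GFL}]\label{thm:GFL}
Let $Q\subseteq\R^d$ be a symmetric convex body. Suppose that its interior supports a probability density $\rho\in W^{1,1}(\R^d)$ with $\int|\partial_u\rho|\le\kappa$ for every unit vector $u$. Then $\vb(B_2^d,Q)\le3\kappa$.
\end{theorem}

They prove that the existence of such a density is preserved by Banaszczyk's transform along any vector of length at most $1/(3\kappa)$. The form above results from applying the transform once for each vector.

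\section{Quadratic forms of isotropic zonotopes}

In this section we prove Theorem~\ref{thm:ineq}. Fix an isotropic zonotope and $h\in\R^m_{>0}$. For a threshold $\tau>0$, we control the part of $h$ below $\tau$ by~\eqref{eq:flat} and the part above $\tau$ by a determinant. The two parts are measured by
\[
\mu(\tau):=\sum_ic_i\min\{h_i,\tau\},\qquad\Lambda(\tau):=\sum_ic_i\ln_+\frac{h_i}{\tau}.
\]
Except at the finitely many points $h_i$, we have
\begin{equation}\label{eq:der}
\mu'(\tau)=\sum_{i:h_i>\tau}c_i=-\tau\Lambda'(\tau).
\end{equation}

\subsection{A determinant estimate}

The next lemma is an identity for the cube. For small $\tau$ it is the determinant inequality of Ball and Barthe~\cite{Ball,Bar}. We need it at every threshold.

\begin{lemma}\label{lem:det}
For every $\tau>0$ one has $\det M_h\le e^{\Lambda(\tau)}\det M_{h\wedge\tau}$.
\end{lemma}
\begin{proof}
For $t>0$ all entries of $h\wedge t$ are at most $t$, so isotropy gives $M_{h\wedge t}\preceq tI_d$. Therefore, for $t\notin\{h_1,\dots,h_m\}$,
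\[
\frac{d}{dt}\ln\det M_{h\wedge t}=\frac1{t^2}\sum_{i:h_i>t}c_i\,u_i^\top M_{h\wedge t}u_i\le\frac1t\sum_{i:h_i>t}c_i=-\Lambda'(t).
\]
Integrate from $\tau$ to $\infty$.
\end{proof}

Next we restrict to the span of some of the $v_j$. Nikolov~\cite{Nik} used a similar combination of Hadamard's inequality and eigenvalue interlacing for the vector relaxation of the Koml\'os problem.

\begin{lemma}\label{lem:log}
If $v_1,\dots,v_n\in K$ and~\eqref{eq:dom} holds, then for every $\tau>0$,
\[
\sum_{j=1}^n\ln_+\frac{g_j}{\mu(\tau)}\le\Lambda(\tau).
\]
\end{lemma}
\begin{proof}
Let $J:=\{j:g_j>\mu(\tau)\}$, which we may assume is nonempty, and let $V$ have columns $(v_j)_{j\in J}$. By~\eqref{eq:dom}, $V$ has full column rank and $\prod_{j\in J}g_j\le\det(V^\top M_hV)$. We claim that
\[
\frac{\det(V^\top M_hV)}{\det(V^\top M_{h\wedge\tau}V)}\le\frac{\det M_h}{\det M_{h\wedge\tau}}.
\]
Indeed, in coordinates where $M_{h\wedge\tau}=I_d$, the left side is the determinant of the compression of $M_h$ to a subspace of dimension $|J|$. This is at most the product of the $|J|$ largest eigenvalues of $M_h$, and the remaining eigenvalues are at least $1$.

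By~\eqref{eq:flat}, the diagonal entries of $V^\top M_{h\wedge\tau}V$ are at most $\mu(\tau)$. Hadamard's inequality and Lemma~\ref{lem:det} now give $\prod_{j\in J}g_j\le\mu(\tau)^{|J|}e^{\Lambda(\tau)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ineq}}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Put $\beta:=1/\eps$. The function $\mu$ is continuous and nondecreasing, and runs from $0$ to $\sum_ic_ih_i$. By~\eqref{eq:dom} and~\eqref{eq:flat}, this last value is at least every $g_j$. Substituting $t=\mu(\tau)^\beta$ in the identity $g_j^\beta=\int_0^\infty\ln_+(g_j^\beta/t)\,dt$ and using Lemma~\ref{lem:log}, we get
\[
\sum_jg_j^\beta\le\beta\int_0^\infty\Lambda\cdot(\mu^\beta)'\,d\tau
=\beta\int_0^\infty\frac{\mu^\beta\mu'}{\tau}\,d\tau
=\frac{\beta}{\beta+1}\int_0^\infty\frac{\mu^{\beta+1}}{\tau^2}\,d\tau .
\]
Both equalities are integrations by parts, and the first uses~\eqref{eq:der}. The boundary terms vanish: near $0$ we have $\mu=D\tau$ and $\Lambda=O(\ln(1/\tau))$, while for large $\tau$ the function $\mu$ is constant and $\Lambda=0$.

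Now apply the triangle inequality in $L^{\beta+1}\big(\frac{\beta}{\beta+1}\tau^{-2}d\tau\big)$ to $\mu(\tau)=\sum_ic_i\min\{h_i,\tau\}$. Since
\[
\frac{\beta}{\beta+1}\int_0^\infty\frac{\min\{h_i,\tau\}^{\beta+1}}{\tau^2}\,d\tau=h_i^\beta,
\]
this gives $\sum_jg_j^\beta\le\big(\sum_ic_ih_i^{\beta/(\beta+1)}\big)^{\beta+1}$. Raise both sides to the power $\eps$.
\end{proof}

\section{The vector balancing constant $\vb(K,K)$}

Let $K$ be isotropic as in Lemma~\ref{lem:norm}, and fix $v_1,\dots,v_n\in K$ and $x^0\in[-1,1]^n$. We may assume $n\le d$. Indeed, while $x^0$ has more than $d$ fractional coordinates, we can move it along a linear dependence among the corresponding vectors until one more coordinate reaches $\pm1$. This preserves $\sum_jx_j^0v_j$, and the integral coordinates can then be set aside.

\subsection{Potentials minimized at full colorings}

For a radius $R>0$, a \emph{state} is a pair $(x,y)\in[-1,1]^n\times(-R,R)^m$ with
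\begin{equation}\label{eq:state}
\sum_j(x_j-x_j^0)v_j=\sum_ic_iy_iu_i .
\end{equation}
This vector lies in $RK$, so our goal is a state with $x\in\{-1,1\}^n$. We use potentials of the form
\[
\Theta(x,y):=F(N)+G(S),\qquad N:=\sum_ic_i\phi(y_i),\qquad S:=\sum_j\psi(x_j),
\]
with the following ingredients.
\begin{itemize}
\item The barrier $\phi:(-R,R)\to[1,\infty)$ is even and $C^2$, has $\phi(0)=1$ and $\phi''>0$, and tends to infinity at $\pm R$.
\item The function $\psi:[-1,1]\to[0,1]$ is even, concave and $C^2$, with $\psi(0)=1$ and $\psi(\pm1)=0$. In particular $\psi(t)\ge1-|t|$.
\item The functions $F$ and $G$ are increasing, concave and smooth on $(0,\infty)$, and $G$ is continuous at $0$ with $G(0)=0$.
\end{itemize}
The initial state $(x^0,0)$ has potential at most $\Theta_0:=F(D)+G(n)$. At a state with $S>0$, define
\[
h_i:=F'(N)\,\phi''(y_i),\qquad g_j:=-G'(S)\,\psi''(x_j).
\]

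\begin{lemma}\label{lem:pot}
Suppose that the following hold for some $\eta\in(0,1)$.
\begin{enumerate}
\item[(a)] $\Theta_0<\sup F$.
\item[(b)] For every state with $\Theta\le\Theta_0$ and $S>0$, and every set $J$ of fractional coordinates with $\sum_{j\in J}\psi(x_j)\ge(1-\eta)S$, there is a vector $\xi$ supported on $J$ with
\[
q_h\Big(\sum_j\xi_jv_j\Big)<(1-\eta)\sum_jg_j\xi_j^2 .
\]
\end{enumerate}
Then there is a state with $x\in\{-1,1\}^n$.
\end{lemma}
\begin{proof}
By (a), $N$ is bounded on the nonempty set of states with $\Theta\le\Theta_0$. Hence this set is compact, and $\Theta$ has a minimizer $(x,y)$. Suppose that $S>0$ there. Apply (b) to the set of all fractional coordinates, and let $w$ attain the minimum in the definition of $q_h(\sum_j\xi_jv_j)$. For small $t$, both $(x+t\xi,y+tw)$ and $(x-t\xi,y-tw)$ are states.

By concavity, the change in $\Theta$ is at most $F'(N)\Delta N+G'(S)\Delta S$. Averaged over the two signs, the first order terms cancel and this bound becomes
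\begin{equation}\label{eq:step}
\frac{t^2}{2}\Big(\sum_ic_ih_iw_i^2-\sum_jg_j\xi_j^2\Big)+o(t^2).
\end{equation}
This is negative for small $t\neq0$, a contradiction. So $S=0$, and $x$ is a full coloring.
\end{proof}

The slack $\eta$ is needed only for the algorithm in Section~\ref{sec:alg}.

\subsection{Proof of the main theorem}

We choose $\phi$ and $\psi$ so that neither side of Theorem~\ref{thm:ineq} depends on the state. Let $\eps:=2/5$, and let $\Phi,\Psi$ be the even solutions of
\[
\Phi''=\frac{\Phi^{1+\eps}}{\eps},\qquad\Psi''=-\frac{\Psi^{\eps}}{1-\eps},\qquad\Phi(0)=\Psi(0)=1.
\]
The following computation is carried out in Appendix~\ref{app:const}.

\begin{lemma}\label{lem:const}
The function $\Phi$ blows up at a finite point $a>0$, the function $\Psi$ has a first zero $b>0$, and $a/b<3.363$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, existence]
Let $\eta:=10^{-4}$ and
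\[
R:=(1-\eta)^{-2}\,\frac ab\,\sqrt D<3.365\sqrt d .
\]
Define the potential by
\[
\phi(t):=\Phi\Big(\frac{at}{R}\Big),\quad\psi(t):=\Psi(bt),\quad F(N):=-N^{-\eps},\quad G(S):=\frac{1-\eta}{D}S^{1-\eps}.
\]
Since $n\le D$, we have $\Theta_0\le-\eta D^{-\eps}<0=\sup F$. This is condition (a).

For (b), the differential equations give
\[
h_i=\frac{a^2}{R^2}\Big(\frac{\phi(y_i)}{N}\Big)^{1+\eps},\qquad
g_j=\frac{(1-\eta)b^2}{D}\Big(\frac{\psi(x_j)}{S}\Big)^{\eps}.
\]
If (b) failed for a set $J$, then~\eqref{eq:dom} would hold for the vectors $(v_j)_{j\in J}$ with coefficients $(1-\eta)g_j$. Theorem~\ref{thm:ineq} would then imply
\begin{align*}
(1-\eta)^{2+\eps}\,\frac{b^2}{D}
&\le(1-\eta)\Big(\sum_{j\in J}g_j^{1/\eps}\Big)^\eps\\
&\le\Big(\sum_ic_ih_i^{1/(1+\eps)}\Big)^{1+\eps}
=\frac{a^2}{R^2}=(1-\eta)^4\,\frac{b^2}{D},
\end{align*}
which is false. Lemma~\ref{lem:pot} gives signs with $\|\sum_j(x_j-x_j^0)v_j\|_K\le R$.
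\end{proof}

\subsection{The optimal constant for few vectors}

When $n$ is much smaller than $d$, we use the hyperbolic cosine on most of the interval and turn it into a barrier only near the ends.

\begin{proof}[Proof of Theorem~\ref{thm:few}, existence and lower bound]
Set
\[
\delta:=\frac1\ell,\qquad\lambda:=\sqrt{\frac{2\ell}{n}},\qquad N_0:=e^{\ell+7}D,\qquad L:=\frac{2N_0}{\delta^3n},
\]
and let $f(t):=t\max\{1,\sqrt{t/L}\}$. Let $\Xi$ be the even solution of $\Xi''=f(\Xi)$ with $\Xi(0)=1$. It agrees with $\cosh$ until it reaches $L$, which happens before $\ln(2L)$. From then on,
\[
(\Xi')^2=L^2-1+\tfrac45L^{-1/2}\big(\Xi^{5/2}-L^{5/2}\big)\ge\tfrac45L^{-1/2}\,\Xi^{5/2}.
\]
So $\Xi$ blows up at a point $a_*\le\ln(2L)+5=2\ell+O(\ln\ell)$. The radius $R:=a_*/\lambda$ therefore satisfies the claimed bound. Take
\begin{gather*}
\phi(t):=\Xi(\lambda t),\qquad\psi(t):=1-t^2,\\
F(N):=\ln N,\qquad G(S):=\frac{e^{2\delta}\lambda^2}{2}\big(S+2\delta\sqrt{nS}\big).
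\end{gather*}
Condition (a) is immediate. Since $\delta\le1/4$, we have $G(n)\le e^{4\delta}\ell\le\ell+7$. Hence $N\le N_0$ whenever $\Theta\le\Theta_0$.

We verify (b) with $\eta:=\delta/2$. Here
\[
h_i=\frac{\lambda^2f(\phi(y_i))}{N},\qquad g_j=e^{2\delta}\lambda^2\big(1+\delta\sqrt{n/S}\big).
\]
Put $T:=2N_0/(\delta S)$ and $\tau:=\lambda^2f(T)/N$, so that $T/L=\delta^2n/S$. The function $f(t)/t$ is nondecreasing and $f(t)/t^{3/2}$ is nonincreasing. Consequently
\begin{align*}
\mu(\tau)&=\frac{\lambda^2}{N}\sum_ic_if\big(\min\{\phi(y_i),T\}\big)\le\lambda^2\max\{1,\sqrt{T/L}\}\le e^{-2\delta}g_j,\\
\Lambda(\tau)&\le\frac32\sum_ic_i\ln_+\frac{\phi(y_i)}{T}\le\frac{3N}{2T}\le\frac34\delta S .
\end{align*}
Suppose (b) fails for $J$. As $1-\eta\ge e^{-\delta}$, condition~\eqref{eq:dom} holds on $J$ with coefficients $e^{-\delta}g_j$. Lemma~\ref{lem:log} gives $\delta|J|\le\frac34\delta S$, contradicting $|J|\ge(1-\eta)S\ge\frac78S$. The upper bound now follows from Lemma~\ref{lem:pot}.

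The lower bound is the standard first moment argument. Choose $v_1,\dots,v_n$ independently and uniformly from $\{-1,1\}^d$, and fix $\gamma\in(0,1)$. If $\ell\to\infty$ and $\ell=o(n)$, the moderate deviation estimate for the binomial distribution shows that a sum of $n$ random signs exceeds $(1-\gamma)\sqrt{2n\ell}$ with probability $e^{-((1-\gamma)^2+o(1))\ell}$. This is eventually at least $e^{-(1-\gamma)\ell}$. So a fixed coloring keeps all $d$ coordinates within this value with probability at most $\exp(-ne^{\gamma\ell})<2^{-n}$. Take a union bound over the colorings.
\end{proof}

\subsection{The algorithm}\label{sec:alg}

We now make the proof of Lemma~\ref{lem:pot} quantitative for the two potentials above. Below, $\poly$ denotes a quantity bounded by a fixed polynomial in $m$. Recall that $n\le d\le m$, and that $1/\eta\le\poly$ in both cases.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:few}, running time]
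Start at $(x^0,0)$ and repeat the following steps while $S>\eta$.
\begin{enumerate}
\item Let $J:=\{j:\psi(x_j)\ge\eta^2/n\}$.
\item Compute a unit vector $\xi$ supported on $J$ with $q_h(\sum_j\xi_jv_j)\le(1-\eta/2)\sum_jg_j\xi_j^2$, together with the minimizer $w$ in the definition of $q_h$.
\item Move to whichever of $(x,y)\pm t(\xi,w)$ has the smaller potential, where $t$ is a sufficiently small inverse polynomial.
\end{enumerate}
The coordinates outside $J$ contribute at most $\eta^2\le\eta S$ to $S$. So condition (b) applies, and Step~2 is an approximate eigenvector computation.

As long as $\Theta\le\Theta_0$, we have $N\le\eta^{-1/\eps}D$ for the first potential and $N\le N_0$ for the second. Since $c_i\ge\eta_0/m$, it follows that $1\le\phi(y_i)\le\poly$. Also $\psi(x_j)\ge1/\poly$ for $j\in J$. The differential equations now imply two facts. First, all $h_i$ and all $g_j$ with $j\in J$ lie between $1/\poly$ and $\poly$. Second, $\phi''$ and $\psi''$ are defined and $\poly$-Lipschitz within distance $1/\poly$ of the points $y_i$ and $x_j$, $j\in J$, respectively.

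The inequality $\sum_ic_ih_iw_i^2\le\sum_jg_j\xi_j^2$ then gives $\|w\|_\infty\le\poly$. Thus~\eqref{eq:step} is at most $-t^2/\poly+t^3\poly$, and for a suitable $t$ each step lowers $\Theta$ by $1/\poly$. Since $\Theta\ge F(D)=\Theta_0-G(n)$ and $G(n)\le\poly$, there are polynomially many steps. At the end we round each $x_j$ to the nearest sign. This costs at most $\sum_j(1-|x_j|)\le S\le\eta$ in the norm $\|\cdot\|_K$.

Finite precision suffices, because every step has inverse polynomial slack. We evaluate $\phi,\psi,g,h$ to sufficiently small inverse polynomial error. The vector $w$ is found by solving a rational linear system in the original coordinates. After each step we round $x$ and $y$ to a grid of inverse polynomial mesh $\zeta$. This perturbs~\eqref{eq:state} by a vector in $(n+1)\zeta K$ and does not affect the verification of (b). For small enough $\zeta$ these errors total at most $\eta$. The final discrepancy is at most $R+2\eta$, which is within the bounds of both theorems.
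\end{proof}

\section{The vector balancing constant $\vb(K,Q)$}

To apply Theorem~\ref{thm:GFL} we construct a density with small Fisher information. The same route is taken for isotropic log-concave measures in~\cite{RH}. For the cube one can use the product density $\prod_i\cos^2(\pi z_i/2)$. For a zonotope we replace the product by a supremum over representations, as in the reverse Brascamp--Lieb inequality~\cite{Bar}. The resulting bound is the same as for the cube.

\begin{lemma}\label{lem:fisher}
The interior of an isotropic zonotope $Q$ supports a probability density $\rho\in W^{1,1}(\R^d)$ with $\int(\partial_u\ln\rho)^2\rho\le\pi^2$ for every unit vector $u$.
\end{lemma}
\begin{proof}
The function $p(t):=-2\ln\cos(\pi t/2)$ on $(-1,1)$ satisfies $p''=\frac{\pi^2}2+\frac12(p')^2$. For $z$ in the interior of $Q=\sum_ic_i[-u_i,u_i]$, let
\[
U(z):=\min\Big\{\sum_ic_ip(y_i):\ y\in(-1,1)^m,\ \sum_ic_iy_iu_i=z\Big\}.
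\]
The sublevel sets of $U$ are compact subsets of the interior of $Q$. Its Legendre transform is $\theta\mapsto\sum_ic_ip^*(\langle\theta,u_i\rangle)$, which is smooth with positive definite Hessian. Hence $U$ is smooth, the minimizer satisfies $p'(y_i)=\langle\nabla U(z),u_i\rangle$, and $\nabla^2U(z)=M_h$ with $h_i=p''(y_i)$. By~\eqref{eq:lift}, for a unit vector $u$,
\begin{equation}\label{eq:ric}
\partial_u^2U\le\frac{\pi^2}{2}+\frac12\sum_ic_i\langle u_i,u\rangle^2\langle\nabla U,u_i\rangle^2 .
\end{equation}

Let $\rho$ be the probability density proportional to $e^{-U}$. Take a smooth nonincreasing function $\chi:\R\to[0,1]$ that vanishes for large arguments, and put $\Gamma:=\int\chi(U)\,\nabla U\,\nabla U^\top\rho$. This matrix is finite. Integrating by parts, and then using $\chi'\le0$, inequality~\eqref{eq:ric} and $\|u_i\|_2\le1$, we obtain
\[
u^\top\Gamma u=\int\big(\chi(U)\,\partial_u^2U+\chi'(U)(\partial_uU)^2\big)\rho\le\frac{\pi^2}2+\frac12\|\Gamma\|_{\mathrm{op}}.
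\]
Therefore $\|\Gamma\|_{\mathrm{op}}\le\pi^2$, and letting $\chi$ increase to $1$ proves the estimate. In particular $\nabla\rho$ is integrable. The compactly supported Lipschitz functions $\max\{\rho-s,0\}$ then converge to $\rho$ in $W^{1,1}(\R^d)$ as $s\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By the Cauchy--Schwarz inequality, the density of Lemma~\ref{lem:fisher} has $\int|\partial_u\rho|\le\pi$. Theorem~\ref{thm:GFL} gives $\vb(B_2^d,Q)\le3\pi$ for isotropic $Q$.

If $Q=\sqrt{d/m}\,A^\top B_\infty^m$ is normalized, then $2Q$ is isotropic, with $c_i=4d/m$ and $u_i=\frac12\sqrt{m/d}\,A_i$. So $\vb(B_2^d,Q)\le6\pi$. A normalized zonotope $K$ lies in $\sqrt d\,B_2^d$, since its matrix has operator norm $1$. The second claim follows.
\end{proof}

\section{Open problems}

The least $C$ such that $\vb(K,K)\le C\sqrt d$ for all $d$ and all zonotopes $K\subseteq\R^d$ remains unknown. The vectors $(1,1)$ and $(1,-1)$ in the square give $C\ge\sqrt2$, and Theorem~\ref{thm:main} gives $C\le3.37$. The cube is extremal in Theorem~\ref{thm:ineq} whenever a Hadamard matrix exists, and it is asymptotically extremal in Theorem~\ref{thm:few}. This suggests the following question.

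\begin{question}
Does every zonotope $K\subseteq\R^d$ satisfy $\vb(K,K)\le(1+o(1))\,\vb(B_\infty^d,B_\infty^d)$ as $d\to\infty$?
\end{question}

For the cube, a constant Koml\'os bound can be attained in polynomial time in the real-RAM model~\cite{GFL2}. Our proof of Theorem~\ref{thm:two} is only existential.

\begin{question}
Can the bound of Theorem~\ref{thm:two} be attained in deterministic polynomial time, with a comparable constant?
\end{question}

\begin{thebibliography}{99}\small
\bibitem{Ball} K.~Ball. Volumes of sections of cubes and related problems. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math.\ 1376, 1989.
\bibitem{Ban} N.~Bansal. Constructive algorithms for discrepancy minimization. \emph{FOCS}, 2010.
\bibitem{BLV} N.~Bansal, A.~Laddha and S.~Vempala. A unified approach to discrepancy minimization. \emph{APPROX/RANDOM}, 2022.
\bibitem{Bar} F.~Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent.\ Math.} 134, 1998.
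\bibitem{Bel} A.~Belshaw. \emph{Strong normality, modular normality, and flat polynomials}. PhD thesis, Simon Fraser University, 2013.
\bibitem{CP} M.~B.~Cohen and R.~Peng. $\ell_p$ row sampling by Lewis weights. \emph{STOC}, 2015.
\bibitem{GFL} S.~Guo, E.~X.~Fang and J.~Lu. Vector balancing via directional total variation. arXiv:2609.11189.
\bibitem{GFL2} S.~Guo, E.~X.~Fang and J.~Lu. Vector balancing in polynomial time. arXiv:2609.23540.
\bibitem{HRR} L.~Heck, V.~Reis and T.~Rothvoss. The vector balancing constant for zonotopes. \emph{FOCS}, 2023.
\bibitem{LRR} A.~Levy, H.~Ramadas and T.~Rothvoss. Deterministic discrepancy minimization via the multiplicative weight update method. \emph{IPCO}, 2017.
\bibitem{Lew} D.~R.~Lewis. Finite dimensional subspaces of $L_p$. \emph{Studia Math.} 63, 1978.
\bibitem{Nik} A.~Nikolov. The Koml\'os conjecture holds for vector colorings. arXiv:1301.4039.
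\bibitem{PV} L.~Pesenti and A.~Vladu. Discrepancy minimization via regularization. \emph{SODA}, 2023.
\bibitem{Reis} V.~Reis. Optimal vector balancing for zonotopes. arXiv:2605.23866.
\bibitem{RR} V.~Reis and T.~Rothvoss. Linear-size $\ell_1$ sparsifiers. arXiv:2606.28147.
\bibitem{Spe} J.~Spencer. Six standard deviations suffice. \emph{Trans.\ Amer.\ Math.\ Soc.} 289, 1985.
\bibitem{RH} \emph{A quantitative reverse Harg\'e inequality and applications in convex geometry}. arXiv:2612.43060.
\end{thebibliography}

\appendix

\section{Making a zonotope isotropic}\label{app:norm}

Let $A_1,\dots,A_m$ be nonzero vectors spanning $\R^d$. Their \emph{Lewis weights}~\cite{Lew,CP} are the unique positive numbers $\bar c_i$ with
\[
\bar c_i^{\,2}=A_i^\top\Big(\sum_k\frac{A_kA_k^\top}{\bar c_k}\Big)^{-1}A_i ,
\]
and they sum to $d$. Cohen and Peng~\cite{CP} show that iterating this equation halves the largest logarithmic error in each round. Hence weights $\tilde c_i\in[\bar c_i,(1+\eta_0)\bar c_i]$ can be computed in deterministic polynomial time.

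\begin{proof}[Proof of Lemma~\ref{lem:norm}]
Let $s:=\frac{1+\eta_0}{1-\eta_0}$ and $c_i:=s(\tilde c_i+\eta_0/m)$. Then $c_i\ge\eta_0/m$ and $\sum_ic_i\le s(1+2\eta_0)d\le(1+5\eta_0)d$.

For the analysis, choose coordinates in which $\sum_kA_kA_k^\top/\bar c_k=I_d$. Then the vectors $\bar u_i:=A_i/\bar c_i$ have length $1$. Using $\bar c_i^{\,2}/(\bar c_i+\eta_0/m)\ge\bar c_i-\eta_0/m$, we get
\[
P:=\sum_i\frac{A_iA_i^\top}{c_i}\succeq\frac1{s(1+\eta_0)}\sum_i\Big(\bar c_i-\frac{\eta_0}m\Big)\bar u_i\bar u_i^\top\succeq s^{-2}I_d .
\]
The vectors $u_i:=P^{-1/2}A_i/c_i$ therefore satisfy $\|u_i\|_2\le s\bar c_i/c_i\le1$ and $\sum_ic_iu_iu_i^\top=I_d$. Finally, $P^{-1/2}K=\sum_ic_i[-u_i,u_i]$.
\end{proof}

\section{Evaluating the constant}\label{app:const}

\begin{proof}[Proof of Lemma~\ref{lem:const}]
Integrating the differential equations once gives
\[
(\Phi')^2=\frac{2(\Phi^{2+\eps}-1)}{\eps(2+\eps)},\qquad(\Psi')^2=\frac{2(1-\Psi^{1+\eps})}{(1-\eps)(1+\eps)}.
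\]
In terms of Euler's beta function $\mathrm B$, it follows that
\begin{align*}
a&=\sqrt{\frac{\eps(2+\eps)}2}\int_1^\infty\frac{dt}{\sqrt{t^{2+\eps}-1}}=\sqrt{\frac{\eps}{2(2+\eps)}}\ \mathrm B\Big(\frac12,\frac{\eps}{2(2+\eps)}\Big),\\
b&=\sqrt{\frac{(1-\eps)(1+\eps)}2}\int_0^1\frac{dt}{\sqrt{1-t^{1+\eps}}}=\sqrt{\frac{1-\eps}{2(1+\eps)}}\ \mathrm B\Big(\frac12,\frac1{1+\eps}\Big).
\end{align*}
For $\eps=2/5$ the two beta values are $\mathrm B(\frac12,\frac1{12})<13.334$ and $\mathrm B(\frac12,\frac57)>2.473$. Hence
\[
\frac ab=\sqrt{\frac7{18}}\cdot\frac{\mathrm B(\frac12,\frac1{12})}{\mathrm B(\frac12,\frac57)}<3.363 .\qedhere
\]
\end{proof}

\end{document}
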